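\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\oH}{\overline{H}}
\newcommand{\uH}{\underline{H}}
\newcommand{\hF}{\widehat{F}}

\title{Explicit Points in Sums of Squares Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Blekherman, Raymond, Singh and Thomas says that sums of squares cannot test a large family of binomial graph density inequalities, even approximately. We give a short, self-contained proof by writing down a point of each sos-profile at which the inequality fails. The point lies in the profile because its moment matrix is diagonally dominant after rescaling. No tropical geometry or convex duality is needed. The proof covers the whole stated range of exponents, which the original argument misses by a factor of two, and it removes one hypothesis. For the Blakley--Roy inequalities the same method finds the exact range.
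\end{abstract}

\maketitle

\section{Introduction}

Many statements of extremal graph theory are inequalities between \emph{homomorphism densities}. The density $t(H;G)$ is the fraction of maps $V(H)\to V(G)$ that send edges to edges. It is multiplicative over disjoint unions in $H$, so we write disjoint unions as products and regard linear combinations of graphs as polynomials in the connected graphs. For instance, if $P_m$ is the path with $m$ edges, then the Blakley--Roy inequality \cite{BR} reads $P_m-P_1^m\geq 0$. Our graphs are finite and simple, and those that occur in polynomials have no isolated vertices. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$.

The usual certificates for such inequalities are built from \emph{partially labeled graphs}, in which some vertices carry distinct positive integers \cite{LovaszBook}. The product $AB$ is formed by identifying equally labeled vertices and merging parallel edges, and the linear map $[[\cdot]]$ erases all labels. A \emph{sum of squares (sos)} is an expression $\sum_j[[a_j^2]]$, where each $a_j$ is a linear combination of partially labeled graphs. It is \emph{$d$-sos} if these graphs have at most $d$ edges. A polynomial $a$ is a \emph{rational sos} if $ab$ is sos for some nonzero sos $b$.

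Lov\'asz and Szegedy \cite{LS} showed that sums of squares prove every valid inequality up to an arbitrarily small additive error. Hatami and Norine \cite{HN} showed that some valid inequalities are not even rational sos. Blekherman, Raymond, Singh and Thomas \cite{BRST1} found small valid inequalities that are not sos, and further examples appear in \cite{GRR}. The examples in \cite{BRST1} come from \emph{trivial squares}, which are the graphs $H$ for which $H=[[A^2]]$ forces $A$ to be fully labeled. Odd paths are trivial squares.

\subsection{Sos-testable inequalities}
In \cite{BRST2} the same four authors introduced a much weaker requirement than being sos. Let $\mV_d$ be the set of components of the graphs $[[AB]]$, where $A$ and $B$ have at most $d$ edges. The \emph{$d$-sos-profile} $\mS_d$ consists of the points of $\RR_{\geq0}^{\mV_d}$ at which every $d$-sos is nonnegative. A polynomial is \emph{sos-testable} if, for some $d$, its variables lie in $\mV_d$ and it is nonnegative on $\mS_d$. Our aim is a simple proof of the main theorem of that paper, \cite[Theorem 5.1]{BRST2}, which we state together with its corollary.

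\begin{theorem}\label{thm:main}
Let $\oH$ and $\uH$ be nonisomorphic graphs with $m$ edges each. Suppose that $\oH$ is a trivial square whose degrees all lie in $\{p,p+1\}$, where $p\geq1$. Then $\oH^k-\uH^{k+1}$ is neither sos-testable nor a rational sos for any $k\geq 2m+1$. The same holds for $\oH-\uH$.
\end{theorem}

In particular, $P_3^k-P_1^{3(k+1)}$ is not sos-testable for $k\geq7$. The assumption $\oH\not\cong\uH$ is implicit in \cite{BRST2}. The statement there also asks that $\uH$ have maximum degree at most $p+1$, which we do not need.

\subsection{Comparison with the earlier proof}
The only earlier proof that we know is the one in \cite{BRST2}, whose arXiv numbering we follow. It first develops logarithmic limit sets of sets closed under coordinatewise products. It then shows that the tropicalization of $\mS_d$ is cut out by $2\times2$ minors. This step uses the full-dimensionality theorem of Erd\H{o}s, Lov\'asz and Spencer \cite{ELS} and a classification of vanishing minors that rests on \cite{BRST1}. Finally it passes to the dual cone, and excludes a conic decomposition by a case analysis and a counting argument.

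\medskip

\emph{An explicit point.} We replace these steps by the point
\begin{equation}\label{eq:point}
x(F)=t(F;G)^N\,\varepsilon^{w(F)}.
\end{equation}
Here $G$ is the disjoint union of all graphs on $4d$ vertices, $N$ is large, $\varepsilon$ is small, and $w$ is an explicit graph parameter. The first factor makes the rescaled moment matrix diagonally dominant. The second preserves this property and violates the inequality. The point is interior to $\mS_d$, so the claim about rational sos also follows at once. We use no result from the papers cited above.

\medskip

\emph{The range of $k$.} Lemma 5.9 of \cite{BRST2} gives the value $m$ for an inner product that its proof computes to be $2(k+1)m-2km=2m$. With this correction, the argument there yields $k\geq4m+1$. For that range, and for $\oH-\uH$, the one-paragraph construction in Remark~\ref{rem:short} provides a suitable $w$. To reach the stated range $k\geq 2m+1$ we use a different parameter and a spanning tree argument.

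\medskip

\emph{Borrowed ideas.} The principle that $2\times2$ minors govern positive semidefiniteness on a logarithmic scale is due to Yu \cite{Yu}; see also \cite{AGS,BRSVY}. From \cite{BRST2} we keep the use of high coordinatewise powers, the removal of unlabeled components from the moment matrix, the degree threshold $p+\frac32$, and the focus on a component of $\oH$ that is missing from $\uH$. The involution of a square is used as in \cite{BRST1}. What is new here is the choice of $G$ and $w$ in \eqref{eq:point}, and the verification that they work.

\subsection{Open Questions.}
For odd $m\geq3$, Example~\ref{ex:paths} shows that $P_m^k-P_1^{m(k+1)}$ is sos-testable exactly when $k\leq m$.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $k\geq m+1$?
\end{question}

\subsection{Organization of this paper}
Section~\ref{sec:points} reduces Theorem~\ref{thm:main} to one inequality for the parameter $w$. Section~\ref{sec:limitations} constructs $w$ and completes the proof.

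\section{Points in Sums of Squares Profiles}\label{sec:points}

We omit $[[\cdot]]$ inside functions of unlabeled graphs, and we extend a point $x\in\RR^{\mV_d}$ multiplicatively to disjoint unions.

\subsection{The moment matrix}
Fix $d\geq1$. Let $\mB$ be the finite set of partially labeled graphs with at most $d$ edges, no isolated vertices, labels in $[2d]=\{1,\dots,2d\}$, and a label in every component. We take these up to label-preserving isomorphism and include the empty graph. Put $M(x)=(x(AB))_{A,B\in\mB}$.

The first lemma is standard (see \cite[Section 4.2]{BRST2}). For completeness we prove it, using the Hoeffding--Efron--Stein decomposition \cite{ES} to bound the number of labels.

\begin{lemma}\label{lem:moment}
If $x\geq0$ and $M(x)$ is positive semidefinite, then $x\in\mS_d$.
\end{lemma}

\begin{proof}
Let $a$ be a combination of graphs with at most $d$ edges and labels in a finite set $L$. The maps $E_i$ that erase the label $i$ are commuting projections, and they are self-adjoint for the pairing $(a,b)\mapsto[[ab]]$. Hence
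\[
[[a^2]]=\sum_{T\subseteq L}[[a_T^2]],\qquad\text{where}\quad a_T=\prod_{i\in T}(1-E_i)\prod_{i\in L\setminus T}E_i\,a.
\]
Here $a_T$ uses only labels in $T$, and it vanishes if $|T|>2d$, since no graph in $a$ has more than $2d$ labels. So in proving $x(a^2)\geq0$ we may assume that $L=[2d]$. Write $a=\sum_{A\in\mB}u_AA$, where the $u_A$ are combinations of unlabeled graphs. Then $x(a^2)=\sum_{A,B}x(u_A)x(u_B)x(AB)\geq0$.
\end{proof}

Let $G$ be the disjoint union of all graphs on the vertex set $[4d]$. It contains $K_{4d}$, so $t(F;G)>0$ for all $F\in\mV_d$. The next proof is Lov\'asz's argument that homomorphism counts determine a graph \cite{Lovasz67}.

\begin{lemma}\label{lem:strict}
If $A,B\in\mB$ are distinct, then $t(AB;G)^2<t(A^2;G)\,t(B^2;G)$.
\end{lemma}

\begin{proof}
For $\varphi\colon[2d]\to V(G)$, send each label $i$ of $A$ to $\varphi(i)$ and the unlabeled vertices to independent uniform vertices of $G$. Let $h_A(\varphi)$ be the probability of obtaining a homomorphism. Then $t(AB;G)$ is the average of $h_Ah_B$. By Cauchy--Schwarz, the claim can fail only if $h_A$ is a positive multiple of $h_B$.

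Suppose that it is, and let $\varphi$ be the inclusion of $[2d]$ in a summand $J$ of $G$. Every component of $A$ and $B$ has a label, so the homomorphisms being counted stay in $J$. Thus there is $\lambda>0$ with $\hom(A,J)=\lambda\hom(B,J)$ for all graphs $J$ on $[4d]$, where we count homomorphisms sending each label $i$ to the vertex $i$. By inclusion--exclusion over $E(J)$, the same identity holds for homomorphisms that cover every edge of $J$. Let $J$ be $A$, drawn with each label $i$ at $i$ and with its unlabeled vertices outside $[2d]$. We obtain a label-preserving homomorphism from $B$ onto the edges, and hence the vertices, of $A$. By symmetry there is one from $A$ onto $B$. Both are then isomorphisms, a contradiction.
\end{proof}

\subsection{Admissible weights}

\begin{definition}
A \emph{weight} is a real graph parameter that is additive over disjoint unions. A weight $w$ is \emph{admissible} if, for all partially labeled graphs $A$ and $B$,
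\begin{equation}\label{eq:adm}
w(A^2)+w(B^2)\leq 2w(AB).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:criterion}
If $w(F_1)>w(F_2)$ for some admissible weight $w$, then $a=F_1-F_2$ is neither sos-testable nor a rational sos.
\end{theorem}

\begin{proof}
Take any $d$ for which the variables of $a$ lie in $\mV_d$, and define $x$ by \eqref{eq:point} with $0<\varepsilon\leq1$. By \eqref{eq:adm} and Lemma~\ref{lem:strict}, there is an $N$, independent of $\varepsilon$, such that
\[
\frac{x(AB)}{\sqrt{x(A^2)x(B^2)}}\leq\left(\frac{t(AB;G)}{\sqrt{t(A^2;G)\,t(B^2;G)}}\right)^{N}<\frac1{|\mB|}
\]
for all distinct $A,B\in\mB$. So $M(x)$, rescaled to have unit diagonal, is strictly diagonally dominant and hence positive definite. By Lemma~\ref{lem:moment}, a neighborhood of $x$ lies in $\mS_d$. The ratio $x(F_1)/x(F_2)$ is a constant times $\varepsilon^{w(F_1)-w(F_2)}$, so $a$ is negative at $x$ when $\varepsilon$ is small. Thus $a$ is not sos-testable.

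If $b$ and $ab$ are sos, choose $d$ so large that both are $d$-sos. Near $x$ we have $a<0$, $b\geq0$ and $ab\geq0$. The polynomial $b$ therefore vanishes on an open set, and $b=0$.
\end{proof}

Each vertex and edge of $AB$ has at most two copies in the disjoint union $A^2\sqcup B^2$. In particular, $v$ is admissible. Both sides of \eqref{eq:adm} add up over the components of $AB$, so it suffices to check \eqref{eq:adm} when $AB$ is connected. This gives a way to combine weights.

\begin{lemma}\label{lem:min}
If $w_1$ and $w_2$ are admissible, then so is the weight $w$ that equals $\min\{w_1,w_2\}$ on connected graphs.
\end{lemma}

\begin{proof}
If $AB$ is connected, then $w(AB)=w_i(AB)$ for some $i$, while $w\leq w_i$ on all graphs.
\end{proof}

The following example is not needed later, but it shows the method in its simplest form.

\begin{example}\label{ex:paths}
Let $m\geq3$ be odd. We show that $P_m^k-P_1^{m(k+1)}$ is sos-testable if and only if $k\leq m$.

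The vertex cover number $\tau$ is admissible, because the copies of a vertex cover of $AB$ cover $A^2\sqcup B^2$. Let $w(P_1)=1$, and let $w=2\tau$ on all other connected graphs. Since $w\leq2\tau$, we need only check \eqref{eq:adm} when $[[AB]]=P_1$. In that case $A^2\sqcup B^2$ has at most two edges, and so has weight at most $2$. Now $w(P_m)=m+1$, and Theorem~\ref{thm:criterion} applies when $k(m+1)>m(k+1)$, that is, when $k>m$.

Conversely, put $P_0=1$ and let $d$ be large. Squaring the difference of two nested fully labeled paths gives $P_1\leq1$ and $P_m\geq P_{m+1}$ on $\mS_d$. The $2\times2$ minors indexed by paths labeled at one end give $P_2\geq P_1^2$ and $P_{2j-2}P_{2j+2}\geq P_{2j}^2$ for $1\leq j\leq m$. Hence $P_m\geq P_{m+1}\geq P_1^{m+1}$, and $P_m^k\geq P_1^{m(k+1)}$ on $\mS_d$ for $k\leq m$.
\end{example}

\section{Limitations of Sums of Squares}\label{sec:limitations}

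\noindent\emph{Proof strategy for Theorem~\ref{thm:main}.}
The weight $2e$ takes the value $2m$ on both $\oH$ and $\uH$. We break the tie by charging one extra unit for a component $C$ of $\oH$, and for trees assembled from copies of $C$. To keep the weight admissible, we allow any vertex to be deleted at the price $2p+3$. Deleting a vertex with $p+2$ edges then saves the one unit that we need.

\medskip

Let $C$ be a connected trivial square with minimum degree at least $p\geq1$. The graphs in the following definition and two lemmas may have isolated vertices.

\begin{definition}
A \emph{$C$-tree} is a connected graph obtained from $r\geq1$ disjoint copies of $C$, its \emph{tiles}, by adding $r-1$ edges, its \emph{links}. Let $c(F)$ be the number of components of $F$ that are $C$-trees. Define weights
\[
g(F)=2e(F)+c(F),\qquad f(F)=\min_{S\subseteq V(F)}\big((2p+3)|S|+g(F-S)\big).
\]
\end{definition}

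\begin{example}
Let $C=P_3$ and $p=1$. Let $A$ be a fully labeled $P_3$, and let $B$ extend it to $P_4$ by an unlabeled vertex. Then $f(A^2)=7$ and $f(AB)=8$. Deleting the vertex of degree three from $B^2$ gives $f(B^2)\leq5+4=9$, as \eqref{eq:adm} requires.
\end{example}

\begin{lemma}\label{lem:tree}
Let $T$ be a $C$-tree.
\begin{enumerate}
\item Every automorphism of $T$ permutes its tiles.
\item Every vertex $u$ of $T$ satisfies $g(T-u)\leq g(T)-(2p+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The links are exactly the bridges whose two sides have orders divisible by $v(C)$, since a bridge inside a tile splits that tile and no other.

(2) Suppose that $u$ meets $j$ links. A component of $T-u$ that meets the tile of $u$ has order not divisible by $v(C)$, and there are only $j$ other components. So $c(T-u)\leq j$, and $g(T-u)\leq2(e(T)-p-j)+j\leq g(T)-(2p+1)$.
\end{proof}

\begin{lemma}\label{lem:key}
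The weight $f$ is admissible.
\end{lemma}

\begin{proof}
Adding an edge lowers $c$ by at most two, so $g$ and $f$ do not decrease when we pass to a supergraph. We may therefore give each of $A$ and $B$ the labeled vertices and fully labeled edges of the other. This does not change $F=AB$, and now every vertex and edge of $F$ has exactly two copies in $\hF=A^2\sqcup B^2$. It suffices to prove, for all such pairs, that
\begin{equation}\label{eq:goal}
f(\hF)\leq2g(F).
\end{equation}
Indeed, suppose that $S_0$ attains the minimum in $f(F)$. Deleting its $2|S_0|$ copies from $\hF$ and applying \eqref{eq:goal} to $A-S_0$ and $B-S_0$ gives $f(\hF)\leq2f(F)$.

Call an edge \emph{mixed} if exactly one of its ends is labeled. The components that remain when the mixed edges are removed are \emph{pieces}, and a piece is \emph{good} if it is a $C$-tree. Each piece of $F$ is fully labeled or unlabeled. It has two disjoint copies in $\hF$, and these copies are the pieces of $\hF$.

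\smallskip
\emph{Step 1: marking edges.}
In each component of $F$, contract the pieces and choose a spanning tree of the resulting multigraph. Root it at a piece that is not good or that meets a mixed edge outside the tree. If there is no such piece, then the component is a $C$-tree, and we choose any root. Each good piece other than the root marks the edge to its parent. A good root marks an incident mixed edge outside the tree, if it has one. Distinct pieces mark distinct edges, and at most $c(F)$ good pieces mark nothing.

Mark also the copies in $\hF$ of all marked edges. When $J$ is $F$ or an induced subgraph of $\hF$, put
\[
\Phi(J)=2e(J)+\#\{\text{good pieces of }J\}-\#\{\text{marked edges of }J\}.
\]
Thus each piece $K$ contributes $g(K)$, each marked edge contributes $1$, and each other mixed edge contributes $2$. By construction, $\Phi(\hF)=2\Phi(F)\leq2g(F)$.

\smallskip
\emph{Step 2: deleting vertices.}
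If an edge was marked by a labeled piece, then its two copies in $\hF$ share their labeled end. Let $S$ be the set of these ends, and let $J=\hF-S$. The vertices of $S$ lie in distinct good pieces and are pairwise nonadjacent. Deleting one of them removes at least two marked edges and, by Lemma~\ref{lem:tree}(2), lowers the contribution of its piece by at least $2p+1$. Hence
\[
(2p+3)|S|+\Phi(J)\leq\Phi(\hF)\leq2g(F).
\]
To obtain \eqref{eq:goal}, it remains to show that $g(J)\leq\Phi(J)$.

\smallskip
\emph{Step 3: counting $C$-trees.}
Every marked edge of $J$ is a copy of an edge marked by an unlabeled piece. The unlabeled ends of the marked edges of $J$ therefore lie in distinct good pieces. So each component of $J$ has at least as many good pieces as marked edges. We must show that a component $T$ that is a $C$-tree has more.

Exchanging the two copies of each unlabeled vertex is an automorphism of $J$ that fixes the labeled vertices. Suppose that a tile of $T$ contains a mixed edge. The automorphism fixes one end of this edge, so it preserves $T$ and, by Lemma~\ref{lem:tree}(1), the tile. The tile is then the square of its part in one copy of $A$ or $B$, and this part has an unlabeled vertex. That is impossible because $C$ is a trivial square. So every mixed edge of $T$ is a link. It follows that all pieces of $T$ are good and that they outnumber the mixed edges of $T$ by one.
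\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The components of $\oH$ are trivial squares, and no two are isomorphic. Otherwise one component, or a pair of isomorphic ones, would be the square of a graph with an unlabeled vertex, and fully labeling the other components would show the same for $\oH$. Write $\oH=RH_1$ and $\uH=RH_2$, where $R$ consists of the components of $\oH$ that also occur in $\uH$. Then $e(H_1)=e(H_2)>0$, and no component of $H_1$ occurs in $\uH$.

Choose a component $C$ of $H_1$ with $e(C)/v(C)$ as large as possible, and put $\alpha=(2e(C)+1)/v(C)$. By Lemmas~\ref{lem:min} and~\ref{lem:key}, the weight given on connected graphs by
\[
w(D)=\min\{f(D),\ \alpha\,v(D)\}
\]
is admissible.

Every connected $D\not\cong C$ has $w(D)\leq2e(D)$. If $D$ is not a $C$-tree, this holds because $f(D)\leq g(D)=2e(D)$. If it is a $C$-tree with $r\geq2$ tiles, then $\alpha v(D)=2re(C)+r\leq2(re(C)+r-1)=2e(D)$. Hence $w(H_2)\leq2e(H_2)$ and $w(\uH)\leq2m$.

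Now let $D$ be a component of $H_1$. Deleting a vertex of $D$ costs $2p+3$ and removes at most $p+1$ edges, so $f(D)\geq\min\{g(D),2e(D)+1\}$. Also $\alpha v(D)\geq2e(D)$ by the choice of $C$. Thus $w(D)\geq2e(D)$ and $w(C)=2e(C)+1$, which gives $w(H_1)\geq2e(H_1)+1$.

We conclude that $w(\oH)-w(\uH)=w(H_1)-w(H_2)\geq1$, and that for $k\geq2m+1$,
\[
w(\oH^k)-w(\uH^{k+1})=k\big(w(\oH)-w(\uH)\big)-w(\uH)\geq k-2m>0.
\]
Theorem~\ref{thm:criterion} now applies to both binomials.
\end{proof}

\begin{remark}\label{rem:short}
In the range $k\geq4m+1$ reached by the argument of \cite{BRST2}, one can skip $C$-trees and Lemma~\ref{lem:min} by perturbing the degree functional of that paper. Let $C$ be any component of $H_1$, let $\phi(j)=\min\{2j,2p+3\}$, and put
\[
w_0(F)=\sum_{u\in V(F)}\phi(\deg u)+\#\{\text{components of $F$ isomorphic to $C$}\}.
\]
Since $\phi(j+1)\geq\phi(j)+1$ for $j\leq p+1$, adding an edge never lowers $w_0$, and we may form $F$ and $\hF$ as before. The copies of a vertex of degree $j$ have degrees $j\pm s$ for some $s\geq0$, so by concavity they contribute at most $2\phi(j)$. As in Step 3, a component of $\hF$ isomorphic to $C$ has no mixed edge. Either it is a copy of a component of $F$, or it contains a labeled vertex of degree $j-s\in\{p,p+1\}$ with $s\geq1$. In the second case $2\phi(j)-\phi(j-s)-\phi(j+s)\geq1$, which pays for the component. So $w_0$ is admissible. Since $w_0(\oH)=4m+1$ and $w_0(\uH)\leq4m$, Theorem~\ref{thm:criterion} applies.
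\end{remark}

\end{document}
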